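\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\bar{\mathbb{E}}}
\newcommand{\Ez}{\mathbb{E}_{\theta_0}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\wh}{\widehat}
\newcommand{\Xt}{\widetilde X}
\newcommand{\dd}{\,\mathsf{d}}

\title{How many posterior samples are needed for frequentist goodness-of-fit testing?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Approximate co-sufficient sampling via Bayes} (aCSS-B) tests a parametric null by resampling the data conditionally on $B$ posterior draws. The existing bound on its type-I error inflation suffers from a curse of dimensionality: already in a $d$-dimensional Gaussian model it is at least of order $B^{-2/(d+4)}$. We prove a bound that holds under the same assumptions, is never larger, and gives $\sqrt{d/B}$ in that model. For smooth models within curvature $\gamma$ of an exponential family, we show that the worst-case inflation is $\min\{1,\sqrt{d/B}+(d\gamma)^{d/(d+4)}B^{-2/(d+4)}\}$, up to constants, for all $d$, $B$ and $\gamma\in[0,1]$. In every regular model with a large sample, $B\gg d$ is necessary and sufficient for validity. Smoothness can also be dispensed with. In any $d$-dimensional exponential family, with arbitrary constraints on the parameter, the inflation is $O(\sqrt{d/B})$ on average under every prior, and uniformly over any compact null under a suitable prior. This rate is optimal.
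\end{abstract}

\section{Introduction}

A goodness-of-fit test asks whether data $X$ could have come from a given model,
\[H_0:\ X\sim f_{\theta_0}\ \text{ for some }\theta_0\in\Theta .\]
If copies $\Xt^{(1)},\dots,\Xt^{(M)}$ can be generated that are exchangeable with $X$ under $H_0$, then any statistic $T$ gives a valid p-value,
\[\operatorname{pval}_T=\frac{1+\#\{m:T(\Xt^{(m)})\ge T(X)\}}{M+1}.\]
The aCSS-B method of \citet{bbbj} generates approximately exchangeable copies by conditioning on $B$ draws from a Bayesian posterior. It applies to sparse, low-rank and nonsmooth models that earlier methods of this kind cannot handle.

The choice of $B$ matters, because too few draws inflate the type-I error and too many reduce power. In the experiments of \citet{bbbj}, $B=25$ works well. Their theorem, however, can require $B$ to be exponentially large in the dimension. This paper determines how many draws validity requires.

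\emph{Our contributions.}
We first prove a bound for every model and prior that contains the earlier theorem (Theorem~\ref{thm:plant}), and put it in explicit form (Theorem~\ref{thm:explicit}). We show that the result is minimax optimal for every dimension, number of draws and level of curvature (Theorem~\ref{thm:minimax}), and that $\sqrt{d/B}$ is the correct order in each regular model (Theorem~\ref{thm:regular}). We then remove all smoothness conditions. For any model with finite VC dimension we obtain an optimal bound that, for a suitable prior, is uniform over any compact null (Theorem~\ref{thm:vc}). For Gaussian noise we obtain an explicit bound for every prior and every $\theta_0$ (Theorem~\ref{thm:gauss}). The aCSS-B algorithm is unchanged throughout.

\section{Background}

\subsection{Overview: approximate exchangeability}

Following \citet{acss}, let $\delta$ be the total variation distance from the null law of $(X,\Xt^{(1)},\dots,\Xt^{(M)})$ to the set of exchangeable laws:
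\[\delta=\mathrm{d}_{\mathrm{exch}}\big(X,\Xt^{(1)},\dots,\Xt^{(M)}\big).\]
For every $T$ and $\alpha$ we then have
\begin{equation}\label{eq:valid}\PP_{\theta_0}(\operatorname{pval}_T\le\alpha)\le\alpha+\delta .\end{equation}
We take the sample and parameter spaces to be standard Borel, and $f_\theta(x)$ to be jointly measurable. We write $\aff(p,q)=\int\sqrt{pq}$ for the Hellinger affinity, and $\|\cdot\|$ for Euclidean and operator norms.

\subsection{Approximate co-sufficient sampling via Bayes}

Fix a prior $\pi$, with marginal density $\bar f_\pi=\int f_\theta\,\pi(\mathsf d\theta)$ and posterior $\pi_x$. As in \citet{bbbj}, the support of $\bar f_\pi$ is assumed to contain that of each $f_\theta$. The method draws $\wh\theta_1,\dots,\wh\theta_B$ i.i.d.\ from $\pi_X$, and then draws the copies i.i.d.\ from
\begin{equation}\label{eq:g}
G=g_\pi(\,\cdot\mid\wh\theta_{1:B}),\qquad g_\pi(x\mid\theta_{1:B})\propto\frac{\prod_{b=1}^Bf_{\theta_b}(x)}{\bar f_\pi(x)^{B-1}} .
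\end{equation}
We write $\delta=\delta(\pi,\theta_0)$ when the dependence matters. Theorem~3.1 of \citet{bbbj} states that
\begin{equation}\label{eq:old}
\delta\le\inf_{\pi_0}\Big\{\epsilon(\pi_0)+\frac{\Delta(\pi_0)}{2\sqrt B}\Big\}.
\end{equation}
Here $\pi_0$ ranges over priors satisfying the same support condition, and
\[\epsilon(\pi_0)=\tv(f_{\theta_0},\bar f_{\pi_0}),\qquad \Delta(\pi_0)=\Ez\big[\mathrm d_{\chi^2}\big(\pi_0(\cdot\mid X)\,\|\,\pi_X\big)^{1/2}\big].\]

\emph{Limitations of the existing bound.}
To make $\epsilon(\pi_0)$ small, $\pi_0$ must sit on a small ball, and posterior draws visit such a ball exponentially rarely. Consider the Gaussian model
\begin{equation}\label{eq:toy}
X\sim\N(\theta,4I_d),\qquad\pi=\N(0,4I_d),\qquad\theta_0=0 .
\end{equation}

\begin{proposition}\label{prop:old}
In model \eqref{eq:toy}, the right side of \eqref{eq:old} is at least $2^{-13}B^{-2/(d+4)}$. If $d\to\infty$ with $B\le C_0^d$ for any fixed $C_0$, it is at least $1-o(1)$.
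\end{proposition}

By contrast, Theorem~\ref{thm:gauss} below gives $\delta\le\sqrt{d/(8(B+1))}$ in this model.

\subsection{Additional related work}

The original aCSS method \citep{acss} and its regularized versions \citep{zhu,xie} condition on a perturbed maximum likelihood estimate, so their guarantees concern different procedures. \citet{br} bound the type-I error by $2\alpha$ when $X$ and a single copy are conditionally i.i.d., a property that aCSS-B does not have in general at a fixed $\theta_0$. To our knowledge, \eqref{eq:old} is the best existing guarantee for aCSS-B.

Several of our ideas have earlier sources. Replacing one posterior draw by a draw from $\pi_0(\cdot\mid X)$ is the key step in the proof of \eqref{eq:old}. Our curvature term is modelled on the Hessian concentration condition of \citet{acss}, in the spirit of \citet{efron}. Spreading a shift over many summands is the mechanism behind the Fisher information inequality of \citet{stam}. Theorem~\ref{thm:vc} combines the minimum distance argument of \citet{yatracos} with the minimax inequality of \citet{fan}, whose finite form we prove with the map of \citet{nash}. Two-point lower bounds and higher-order kernels are standard \citep{tsybakov}.

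\section{Main results}

\subsection{Method: planting the true parameter}

Let $\pi_0$ be any distribution on $\Theta$ with $f_{\theta_0}\ll\bar f_{\pi_0}$. In particular, the point mass at $\theta_0$ is allowed. Given $X$, a \emph{planted sample} $\theta^*_{1:B}$ consists of $B-1$ draws from $\pi_X$ and one from $\pi_0(\cdot\mid X)$, all independent. Put $G^*=g_\pi(\cdot\mid\theta^*_{1:B})$.

\begin{Theorem}\label{thm:plant}
Let $X\sim f_{\theta_0}$. For every model, prior and $\pi_0$, and every coupling of $\wh\theta_{1:B}$ and $\theta^*_{1:B}$ given $X$,
\[\delta\le\min\big\{\epsilon(\pi_0)+\PP(G\ne G^*),\ \ 2\epsilon(\pi_0)+2\,\E\,\tv(G,G^*)\big\}.\]
\end{Theorem}

All proofs are in Appendix~\ref{app}. Lemma~B.1 of \citet{bbbj} shows that the two samples can be made to agree, up to order, except with probability at most $\Delta(\pi_0)/(2\sqrt B)$. Theorem~\ref{thm:plant} therefore implies \eqref{eq:old}.

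\emph{Intuition: the draws need not agree.}
In an exponential family, $G$ depends on the draws only through the sum of their natural parameters. We can move one draw all the way to $\theta_0$, and restore the sum by moving each other draw a distance of order $1/B$. This costs order $B^{-1/2}$ in total variation. No draw has to land near $\theta_0$, and $\epsilon(\pi_0)=0$.

\subsection{Theoretical guarantees}

To apply this idea in a general model, we move only the draws that lie in a well-behaved part of $\Theta$. The following objects are used in the analysis only.

\begin{Definition}[Window]
Let $U\subseteq\Theta$ contain $\theta_0$ and be parametrized as an open convex subset of $\R^d$. Suppose that the $f_\theta$, $\theta\in U$, have a common support, on which $\log f_\theta(x)$ is $C^2$ in $\theta$. A window is a function $w:\Theta\to[0,1]$ that vanishes outside $U$ and has $\int w\dd\pi>0$. Set $p(x)=\int w\dd\pi_x$, and regard $q_x=w\pi_x/p(x)$ as a density on $\R^d$.
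\end{Definition}

\begin{Definition}[Effective dimension]
Let $J_x$ be a positive semidefinite matrix such that $1-\aff(q_x,q_x(\cdot-v))\le v^\top J_xv/8$ for all $v\in\R^d$. Define
\[D(x)=\int(\theta-\theta_0)^\top J_x(\theta-\theta_0)\,q_x(\theta)\dd\theta .\]
\end{Definition}

If $\sqrt{q_x}\in W^{1,2}(\R^d)$, the Fisher information $4\int\nabla\sqrt{q_x}\,\nabla\sqrt{q_x}^\top$ is a valid choice of $J_x$, since $\|\sqrt q-\sqrt q(\cdot-v)\|_2\le\|v^\top\nabla\sqrt q\|_2$. So is any $J$ with $-\nabla^2\log q_x\preceq J$ on $\R^d$. Indeed, in that case
\begin{equation}\label{eq:semi}
\sqrt{q_x(t+v)\,q_x(t-v)}\ge q_x(t)\,e^{-v^\top Jv/2},
\end{equation}
and the claim follows by integrating over $t$. For a Gaussian posterior, $D$ equals $d$ plus the squared Mahalanobis distance from the posterior mean to $\theta_0$.

\begin{Definition}[Curvature]
Fix a $C^2$ function $A$ on $U$. Let $k(x)=\sup_{\theta\in U}\|\nabla^2\log f_\theta(x)+\nabla^2A(\theta)\|$ and $r=\sup_{\theta\in U}\|\theta-\theta_0\|$. Define
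\[\kappa=\min\Big\{\log\Ez e^{3r^2k(X)},\ \ 3\|k\|_\infty\,\Ez\int\|\theta-\theta_0\|^2q_X(\theta)\dd\theta\Big\}.\]
\end{Definition}

If the model is an exponential family on $U$ with natural parameter $\theta$, we can take $k\equiv0$.

\begin{Theorem}\label{thm:explicit}
For every window, $\delta\le2\tau+2\kappa$, where
\[\tau=\Ez\min\Big\{1,\ \frac{\sqrt{1-p(X)}+\sqrt{D(X)+4}}{2\sqrt{B\,p(X)}}\Big\}.\]
If $k\equiv0$, then $\delta\le\tau$. In particular, for an exponential family with $w\equiv1$,
\[\delta\le\frac12\sqrt{\frac{\Ez D(X)+4}{B}} .\]
\end{Theorem}

\subsection{Optimality}

We first show that \eqref{eq:valid} is attained, so that lower bounds on $\delta$ are lower bounds on an actual type-I error. Write $L=f_{\theta_0}/\bar f_\pi$.

\begin{proposition}\label{prop:attained}
Take $T=L$, break ties at random, and put $s(\alpha)=\PP_{\theta_0}(\operatorname{pval}_T\le\alpha)-\alpha$ for $\alpha\in\{j/(M+1):1\le j\le M\}$. Then $\max_\alpha s(\alpha)=\delta$, and $s(\alpha)\ge\min\{\alpha,1-\alpha\}\,\delta$ for each such $\alpha$.
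\end{proposition}

Next, fix $K\ge32$. Let $\mathcal C(d,\gamma)$ be the class of triples (model, prior, $\theta_0$) with $\Theta=\R^d$, where $f_\theta(x)$ and the prior density are positive and $C^2$ in $\theta$, and where for all $x$ and $\theta$:
\begin{enumerate}
\item[(C1)] $-\nabla^2\log\pi_x(\theta)\preceq I_d$;
\item[(C2)] $\pi(\theta)\le e^{Kd}\pi(\theta_0)$ and $\aff(f_\theta,f_{\theta_0})\le e^{-\|\theta-\theta_0\|^2/K}$;
\item[(C3)] $\|\nabla^2\log f_\theta(x)+\nabla^2A(\theta)\|\le\gamma$, for some $C^2$ function $A$ that does not depend on $x$.
\end{enumerate}
Condition (C1) fixes the units of $\theta$. Condition (C2) says that the prior is reasonable and that $\theta_0$ is identifiable in these units. The parameter $\gamma$ measures the departure from an exponential family.

\begin{Theorem}\label{thm:minimax}
For all $d,B,M\ge1$ and $\gamma\in[0,1]$,
\[\sup_{\mathcal C(d,\gamma)}\delta\ \asymp\ \min\Big\{1,\ \sqrt{\frac dB}+(d\gamma)^{\frac d{d+4}}B^{-\frac2{d+4}}\Big\},\]
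with constants that depend only on $K$.
\end{Theorem}

So the exponent $2/(d+4)$ in Proposition~\ref{prop:old} is a real obstacle for curved models, but its coefficient vanishes with the curvature. The second term is dominated by the first whenever $d\gamma\le B^{-1/2}$. In classical large-sample settings it disappears, and the lower bound then holds in each individual model.

\begin{Theorem}\label{thm:regular}
Let $X$ consist of $n$ i.i.d.\ observations from a model with $\Theta\subseteq\R^d$ open. Assume the conditions of the Bernstein--von Mises theorem:
\begin{itemize}
\item the model is differentiable in quadratic mean at $\theta_0$, with nonsingular Fisher information;
\item for each $\varepsilon>0$ there are uniformly consistent tests of $\theta_0$ against $\|\theta-\theta_0\|\ge\varepsilon$;
\item the prior has a Lebesgue density that is continuous and positive at $\theta_0$.
\end{itemize}
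Then, for each $B$ and any sequence $M=M_n$,
\[c\min\{1,\sqrt{d/B}\}\le\liminf_{n\to\infty}\delta\le\limsup_{n\to\infty}\delta\le\tfrac12\sqrt{d/B},\]
where $c>0$ is universal.
\end{Theorem}

\subsection{Challenges: irregular models and arbitrary priors}

We now drop all smoothness assumptions. Let $V\ge1$ be a bound on the VC dimension of the sets
\[\{\theta\in\Theta:f_\theta(x)>cf_\theta(x')\},\qquad x,x'\in\mathcal X,\ c>0 .\]
For a $d$-dimensional exponential family $f_\theta(x)=h(x)\exp\{\eta(\theta)^\top S(x)-A(\theta)\}$, with an arbitrary map $\eta:\Theta\to\R^d$, these sets are preimages of half-spaces. We can then take $V=d+1$.

\begin{Theorem}\label{thm:vc}
There are universal constants $C,c>0$ such that the following hold for all $B$ and $M$.
\begin{enumerate}
\item[(a)] For every prior, $\int\delta(\pi,\theta)\,\pi(\mathsf d\theta)\le C\sqrt{V/B}$.
\item[(b)] Let $\{f_\theta:\theta\in\Theta_0\}$ be totally bounded in total variation, where $\Theta_0\subseteq\Theta$. Let $\pi^\circ$ be a prior that gives positive mass to every total variation neighborhood of each of these $f_\theta$. Then there is a prior $\pi\ge\pi^\circ/2$, with a bounded density relative to $\pi^\circ$, such that
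\[\sup_{\theta_0\in\Theta_0}\delta(\pi,\theta_0)\le C\sqrt{V/B}.\]
\item[(c)] For every $d$ there is a $d$-dimensional exponential family with $\Theta$ finite in which every prior has $\max_{\theta_0}\delta(\pi,\theta_0)\ge c\min\{1,\sqrt{d/B}\}$.
\item[(d)] Total boundedness cannot be omitted from (b). For one observation from $\N(\mu,\sigma^2)$ with both parameters unknown, every prior has $\sup_{\theta_0}\delta(\pi,\theta_0)\ge1/2$.
\end{enumerate}
\end{Theorem}

Total boundedness is automatic if the sample space is finite. It also holds if $\Theta_0$ is compact and $\theta\mapsto f_\theta$ is continuous in total variation. The prior in (b) may depend on $B$, and we prove only that it exists. With Gaussian noise we can say more: there is an explicit bound for whichever prior the analyst uses.

\begin{Theorem}\label{thm:gauss}
Let $f_\theta=\N(\eta(\theta),\sigma^2I_n)$ for an arbitrary map $\eta$, and let $\pi$ be any prior. Write $\mu_x$ and $\Sigma_x$ for the posterior mean and covariance of $\eta(\theta)$, and put $\eta_0=\eta(\theta_0)$. Then
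\begin{equation}\label{eq:bl}
\delta^2\le\tfrac14\,\Ez\Big[(\eta_0-\mu_X)^\top\big(\sigma^2I_n+(B-1)\Sigma_X\big)^{-1}(\eta_0-\mu_X)\Big].
\end{equation}
For $B\ge2$, the average of the right side over $\theta_0\sim\pi$ is at most $d/(4(B-1))$, where $d$ is the dimension of the affine hull of $\eta(\Theta)$. If $\int e^{r\|\eta(\theta)\|}\pi(\mathsf d\theta)<\infty$ for some $r>0$, then $\delta=O(B^{-1/2})$ whenever $\eta_0$ lies in the support of the prior law of $\eta(\theta)$.
\end{Theorem}

Finally, for a fixed model, more than two derivatives improve the exponent of $B$.

\begin{proposition}\label{prop:smooth}
Suppose that, near $\theta_0\in\R^d$, the map $\theta\mapsto f_\theta\in L^1$ is $C^s$ for an integer $s\ge1$, and the prior has a density bounded away from zero. Then $\delta=O(B^{-s/(2s+d)})$.
\end{proposition}

\emph{Scope.}
Like \eqref{eq:old}, our results assume exact i.i.d.\ posterior draws. The copies may instead come from any MCMC scheme that returns an exchangeable vector when started from $X\sim G$. All upper bounds then hold with at most an extra factor of $2$ (Lemma~\ref{lem:basic}). We make no claims about power.

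\section{Examples}

We apply the results to the five models of \citet{bbbj}, with the priors used there.

\subsection{Logistic regression}

\emph{The model.} The design matrix is $Z\in\R^{n\times d}$ and the prior is $\N(0,I_d)$.

\emph{Results.} Take $w\equiv1$, $k\equiv0$ and $J_x=Z^\top Z/4+I_d$. Theorem~\ref{thm:explicit} gives, for all $n$, $d$ and $\theta_0$,
\[\delta\le\frac1{2\sqrt B}\Big(4+\tfrac14\Ez\|Z(\wh\theta_1-\theta_0)\|^2+\Ez\|\wh\theta_1-\theta_0\|^2\Big)^{1/2}.\]
Thus $B$ only needs to be large compared with the squared estimation error of one posterior draw.

\subsection{Group-sparse regression}

\emph{The model.} Here $X\sim\N(Z\beta,I_n)$ with one active group of size $s$. The prior chooses the group uniformly and draws its coefficients from $\N(m,I_s)$.

\emph{Results.} Let $g$ be the true group and $\beta_0\in\R^s$ its coefficients. Let $w$ be the indicator of the corresponding subspace, so that $p(X)$ is the posterior probability of $g$. Then $k\equiv0$, and $q_x$ is Gaussian with precision $J=Z_g^\top Z_g+I_s$ and mean $J^{-1}(Z_g^\top x+m)$. Hence $\Ez D\le2s+(m-\beta_0)^\top J^{-1}(m-\beta_0)$, and
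\[\delta\le\PP_{\theta_0}\big(p(X)<\tfrac12\big)+\sqrt{\frac{2s+5+(m-\beta_0)^\top J^{-1}(m-\beta_0)}{B}}.\]
The number of groups enters only through the first term.

\subsection{Rank-1 matrix and linear spline models}

\emph{The models.} Both have Gaussian noise, and their mean maps grow at most quadratically in parameters that have Gaussian priors.

\emph{Results.} The exponential moment condition of Theorem~\ref{thm:gauss} holds. So $\delta=O(B^{-1/2})$ at every null parameter, despite the lack of identifiability and differentiability.

\subsection{Mixture of Gaussians}

\emph{The model.} The data are $n$ draws from a two-component Gaussian mixture, and the prior density is continuous and positive.

\emph{Results.} Proposition~\ref{prop:smooth} applies for every $s$. For fixed $n$, it gives $\delta=O(B^{-1/2+\varepsilon})$ for every $\varepsilon>0$ and every $\theta_0$, including those where the two components coincide.

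\begin{thebibliography}{99}
\bibitem[Barber and Janson(2022)]{acss} Barber, R.~F. and Janson, L. (2022). Testing goodness-of-fit and conditional independence with approximate co-sufficient sampling. \emph{Ann. Statist.} 50, 2514--2544.
\bibitem[Barber and Ramdas(2026)]{br} Barber, R.~F. and Ramdas, A. (2026). Monte Carlo testing: non-asymptotic guarantees without joint exchangeability. arXiv:2607.23010.
\bibitem[Bhaduri et~al.(2025)]{bbbj} Bhaduri, R., Bhattacharyya, A., Barber, R.~F. and Janson, L. (2025). Conditioning on posterior samples for flexible frequentist goodness-of-fit testing. arXiv:2511.05281.
\bibitem[Brascamp and Lieb(1976)]{bl} Brascamp, H.~J. and Lieb, E.~H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22, 366--389.
\bibitem[Devroye and Lugosi(2001)]{dl} Devroye, L. and Lugosi, G. (2001). \emph{Combinatorial Methods in Density Estimation}. Springer.
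\bibitem[Efron(1975)]{efron} Efron, B. (1975). Defining the curvature of a statistical problem. \emph{Ann. Statist.} 3, 1189--1242.
\bibitem[Fan(1972)]{fan} Fan, K. (1972). A minimax inequality and applications. In \emph{Inequalities III}, 103--113. Academic Press.
\bibitem[Nash(1951)]{nash} Nash, J. (1951). Non-cooperative games. \emph{Ann. Math.} 54, 286--295.
\bibitem[Stam(1959)]{stam} Stam, A.~J. (1959). Some inequalities satisfied by the quantities of information of Fisher and Shannon. \emph{Inform. Control} 2, 101--112.
\bibitem[Tsybakov(2009)]{tsybakov} Tsybakov, A.~B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\bibitem[van der Vaart(1998)]{vdv} van der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\bibitem[Xie and Huang(2025)]{xie} Xie, J. and Huang, D. (2025). A generalized framework for approximate co-sufficient sampling. arXiv:2506.12334.
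\bibitem[Yatracos(1985)]{yatracos} Yatracos, Y.~G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.} 13, 768--774.
\bibitem[Zhu and Barber(2023)]{zhu} Zhu, W. and Barber, R.~F. (2023). Approximate co-sufficient sampling with regularization. arXiv:2309.08063.
\end{thebibliography}

\appendix
\section{Proofs}\label{app}

\subsection{Three lemmas}

Let $\bar P$ and $\Eb$ refer to running aCSS-B with $X\sim\bar f_\pi$. Under $\bar P$, the data and the copies are i.i.d.\ from $G$ given the draws. The null law is $P_0=L(X)\bar P$. Write $X'=\Xt^{(1)}$, let $\delta_1$ be the value of $\delta$ for $M=1$, and put
\[\omega=\Eb|L(X)-L(X')|,\qquad\ell(h,a)=\min\{1,|1-h/a|\}.\]
We repeatedly use $\tv^2\le1-\aff^2$. We also use that, for $h\ge0$ and $a,a'>0$,
\begin{equation}\label{eq:loss}
\ell(h,a)+\ell(h,a')\ge1-e^{-|\log a-\log a'|}.
\end{equation}
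This is trivial if either loss equals $1$. Otherwise the left side is at least $|a-a'|/\max\{a,a'\}$.

\begin{Lemma}\label{lem:basic}
Let $h$ denote a nonnegative function of $\wh\theta_{1:B}$.
\begin{enumerate}
\item[(i)] If $0<\Eb h<\infty$, then $\delta\le\tv(P_0,h\bar P/\Eb h)=\Ez\big(1-h/(L(X)\Eb h)\big)_+$.
\item[(ii)] $\omega/4\le\delta_1\le\delta\le\omega/2$.
\item[(iii)] $\delta\ge\frac14\inf_h\Ez\,\ell(h,L(X))$.
\end{enumerate}
The upper bound $\omega/2$ also holds for any sampler that returns an exchangeable vector when started from $X\sim G$.
\end{Lemma}

\begin{proof}
Reweighting $\bar P$ by $h$ keeps $X\mid\wh\theta_{1:B}\sim G$, and so keeps exchangeability. This gives (i), for any such sampler. Taking $h_0=\Eb[L(X)\mid\wh\theta_{1:B}]$ gives $\delta\le\frac12\Eb|L(X)-h_0|\le\omega/2$, by Jensen's inequality.

The null law of $(X,X')$ is at distance $\omega/2$ from the null law of $(X',X)$. Any exchangeable law is equally far from both, so $\delta_1\ge\omega/4$. Discarding copies gives $\delta_1\le\delta$. Finally, $\omega\ge\Eb|L(X)-h_0|\ge\Ez|1-h_0/L(X)|$, which gives (iii).
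\end{proof}

\begin{Lemma}\label{lem:gauss}
Let $Z\sim\N(0,I_d)$ and $\lambda\in[\frac12,1]$. Given $Z$, let $t_1,\dots,t_B$ be i.i.d.\ $\N(\sqrt\lambda Z,I_d)$. Then every $h\ge0$ satisfies $\E\,\ell\big(h(t_{1:B}),e^{-\lambda\|Z\|^2/2}\big)\ge c\min\{1,\sqrt{d/B}\}$, with $c>0$ universal.
\end{Lemma}

\begin{proof}
Let $Z'$ be a conditionally independent copy of $Z$ given $t_{1:B}$. Corresponding coordinates of $Z$ and $Z'$ have correlation $\varrho=\lambda B/(1+\lambda B)$, so $1-\varrho^2\ge1/(2B)$. Since $Z-Z'$ and $Z+Z'$ are independent, $(\|Z\|^2-\|Z'\|^2)/2$ has the law of $\sqrt{1-\varrho^2}\,W$, where $W$ is the inner product of two independent standard Gaussian vectors.

We have $\E W^2=d$ and $\E W^4\le9d^2$, so $\PP(W^2\ge d/2)\ge1/36$ by the Paley--Zygmund inequality. By \eqref{eq:loss}, twice the risk is at least $(1-e^{-\sqrt{d/B}/4})/36$.
\end{proof}

\begin{Lemma}\label{lem:two}
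Let $X=(Y,Z)$ with $Z\in\{\pm1\}$ and $f_\theta(y,z)=f^0_\theta(y)(1+zb(\theta))/2$, where $0\le b\le b(\theta_0)=\varepsilon\le\frac12$. Suppose that the posterior $\pi^0_y$ given $Y=y$ alone satisfies $\pi^0_y(b>0)\le v\le\frac23$ for all $y$, and that $B\varepsilon^2v\le\frac18$. Then $\delta\ge\varepsilon/96$.
\end{Lemma}

\begin{proof}
Condition on $Y=y$, and put $\bar b=\int b\dd\pi^0_y\le2\varepsilon/3$. Each value of $Z$ has null probability at least $\frac14$, and
\[\frac{L(y,-1)}{L(y,1)}=\frac{1-\varepsilon}{1-\bar b}\cdot\frac{1+\bar b}{1+\varepsilon}\le1-\frac\varepsilon3 .\]
The two posteriors $(1\pm b)\pi^0_y/(1\pm\bar b)$ have affinity at least $\int\sqrt{1-b^2}\dd\pi_y^0\ge1-\varepsilon^2v$. Their $B$-fold products are therefore within total variation $\sqrt{2B\varepsilon^2v}\le\frac12$. By \eqref{eq:loss}, every $h$ has risk at least $\frac14\cdot\frac12\cdot\frac\varepsilon3$. Now apply Lemma~\ref{lem:basic}(iii).
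\end{proof}

\subsection{Proof of Proposition \ref{prop:old}}

Let $U_t$ be the ball of radius $t\sqrt d$ about $0$, with $t\le\frac14$. Its volume is at most $(2\pi e)^{d/2}t^d$. Since $\pi_x=\N(x/2,2I_d)$,
\begin{equation}\label{eq:ball}
\pi_x(U_t)\le v:=(2t)^d\quad\text{for all }x.
\end{equation}
Cauchy--Schwarz then gives $\Delta(\pi_0)\ge(\Ez\pi_0(U_t\mid X)-v)/\sqrt v$. Write $\epsilon=\epsilon(\pi_0)$.

For the first claim, use
\[\E_\theta e^{-\|X\|^2/(8d)}=(1+1/d)^{-d/2}e^{-\|\theta\|^2/(8(d+1))}.\]
This gives $\epsilon\ge e^{-1/2}(1-e^{-t^2/16})\,\pi_0(U_t^c)\ge t^2\pi_0(U_t^c)/32$. Take $t=\frac18B^{-1/(d+4)}$. If $\epsilon>t^2/128$, we are done. Otherwise $\pi_0(U_t)\ge\frac34$, so $\Ez\pi_0(U_t\mid X)\ge\frac34-\epsilon\ge\frac12$. Since $v\le\frac14B^{-d/(d+4)}$, we get $\Delta(\pi_0)/(2\sqrt B)\ge\frac18B^{-2/(d+4)}$.

For the second claim, fix $t\le\frac14$ with $2tC_0\le\frac14$, so that $vB\le\frac14$ and $v\to0$. The event $E=\{\|X\|^2\le(4+t^2/2)d\}$ has probability $1-o(1)$ at $\theta_0$, and probability $o(1)$ uniformly over $\theta\notin U_t$. So $\pi_0(U_t^c\mid X)1_E$ has mean $o(1)$ under $\bar f_{\pi_0}$. It follows that $\Ez\pi_0(U_t\mid X)\ge1-\epsilon-o(1)$. Hence $\Delta(\pi_0)/(2\sqrt B)\ge1-\epsilon-o(1)$, uniformly in $\pi_0$.

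\subsection{Proof of Theorem \ref{thm:plant}}

Suppose first that $X\sim\bar f_{\pi_0}$. The joint law of $X$ and the planted sample is then
\[f_{\theta_B^*}(x)\,\pi_0(\mathsf d\theta^*_B)\prod_{b<B}\frac{f_{\theta_b^*}(x)}{\bar f_\pi(x)}\,\pi(\mathsf d\theta_b^*),\]
so $X\mid\theta^*_{1:B}\sim G^*$. Copies drawn from $G^*$ are thus exactly exchangeable with $X$.

Changing the law of $X$ to $f_{\theta_0}$ costs $\epsilon(\pi_0)$ in total variation. Drawing the copies from $G$ instead of $G^*$ costs at most $\PP(G\ne G^*)$, which proves the first bound. For $M=1$, this last step costs at most $\E\,\tv(G,G^*)$. The second bound follows because $\delta\le2\delta_1$, by Lemma~\ref{lem:basic}(ii).

\subsection{Proof of Theorem \ref{thm:explicit}}

Set $\theta_0=0$ and let $\pi_0$ be the point mass at $0$. We build a coupling given $X=x$, and drop $x$ from $p$, $q$, $J$ and $D$.

\emph{Step 1: Matching the counts.}
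Mark each posterior draw $\theta$ independently with probability $w(\theta)$, and always mark the planted point. The numbers of marked points in the two samples are $N\sim\mathrm{Bin}(B,p)$ and $N^*\sim1+\mathrm{Bin}(B-1,p)$. They satisfy $\PP(N^*=m)=m\,\PP(N=m)/(Bp)$. Hence
\[\tv(N,N^*)=\tfrac12\E\Big|\frac N{Bp}-1\Big|\le\frac12\sqrt{\frac{1-p}{Bp}},\qquad\E\frac1{N^*}\le\frac1{Bp}.\]
Couple $N$ and $N^*$ maximally. When they agree, use the same unmarked points in both samples.

\emph{Step 2: Matching the sums.}
Given $N=N^*=m$, the marked points are $t_1,\dots,t_m$ in one sample and $t_1^*,\dots,t^*_{m-1},0$ in the other. In each list the random points are i.i.d.\ from $q$. Call the coupling a success if $N=N^*=m\ge2$ and
\[t_b^*=t_b+t_m/(m-1)\quad\text{for all }b<m .\]
Given $t_m=v$, the right sides are i.i.d.\ from a translate of $q$. Their joint law has squared affinity at least $1-v^\top Jv/(4(m-1))$ with $q^{\otimes(m-1)}$. Averaging over $v$, a maximal coupling fails with probability at most
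\[\min\Big\{1,\sqrt{\frac{D}{4(m-1)}}\Big\}\le\sqrt{\frac{D+4}{4m}} .\]
The right side also bounds the failure probability when $m=1$. By Step~1 and Jensen's inequality, the total probability of failure, averaged over $X$, is at most $\tau$.

\emph{Step 3: Comparing $G$ and $G^*$.}
On the common support, let $R_y(\theta)$ be $\log f_\theta(y)+A(\theta)$ minus its first-order Taylor polynomial at $0$. Then $|R_y(\theta)|\le k(y)\|\theta\|^2/2$ and $\|\nabla R_y(\theta)\|\le k(y)\|\theta\|$ on $U$.

On success, the two marked lists have the same length and the same sum. The affine terms therefore cancel in \eqref{eq:g}, and $G\propto e^\rho G^*$, where
\[\rho(y)=R_y(t_m)+\sum_{b<m}\big(R_y(t_b)-R_y(t_b^*)\big).\]
If $k\equiv0$, then $G=G^*$, and Theorem~\ref{thm:plant} gives $\delta\le\tau$.

In general, integrating $\nabla R_y$ along the segment from $t_b$ to $t_b^*$ gives
\[|R_y(t_b)-R_y(t_b^*)|\le k(y)\,\frac{\|t_m\|}{m-1}\cdot\frac{\|t_b\|+\|t_b^*\|}2 .\]
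Thus $|\rho(y)|\le k(y)Q$, where
\[Q=\|t_m\|^2+\frac1{4(m-1)}\sum_{b<m}\big(\|t_b\|^2+\|t_b^*\|^2\big).\]
Put $H=\int e^{|\rho|}\dd G^*\ge1$. Then $1-\tv(G,G^*)\ge H^{-1}\int e^{-|\rho|}\dd G^*\ge H^{-2}$. So, on success,
\[\tv(G,G^*)\le2\log H\le\log\int e^{2Qk}\dd G^* .\]

\emph{Step 4: Taking expectations.}
We have $Q\le\frac32r^2$. Also $\E\,G^*=f_{\theta_0}$, because $G^*$ is the conditional law of $X$ given the planted sample. By Jensen's inequality,
\[\E[\tv(G,G^*);\text{success}]\le\log\Ez e^{3r^2k(X)}.\]
Alternatively, the same expectation is at most
\[2\|k\|_\infty\E[Q;\text{success}]\le3\|k\|_\infty\,\Ez\int\|\theta\|^2q_X(\theta)\dd\theta .\]
Hence $\E\,\tv(G,G^*)\le\tau+\kappa$, and Theorem~\ref{thm:plant} completes the proof.

\subsection{Proof of Proposition \ref{prop:attained}}

Order the values of $L$ at the data and the copies as $L_{(1)}\ge\dots\ge L_{(M+1)}$, and put $m_j=\Eb L_{(j)}$. The $m_j$ are nonincreasing and sum to $M+1$. Under $\bar P$, the rank of $X$ is uniform and independent of the ordered values. Its null probability of being $j$ is therefore $m_j/(M+1)$, and
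\[s\Big(\frac j{M+1}\Big)=\frac1{M+1}\sum_{i\le j}(m_i-1).\]
This is concave in $j$ and vanishes at $j=0$ and $j=M+1$. So $s(\alpha)\ge\min\{\alpha,1-\alpha\}\max s$.

Choose $j\le M$ with $m_j\ge1\ge m_{j+1}$. Let $H$ be a fixed convex combination of $L_{(j)}$ and $L_{(j+1)}$ with $\Eb H=1$. Under $H\bar P$, the data and the copies are exchangeable. Hence
\[\delta\le\Eb(L(X)-H)_+=\frac1{M+1}\sum_{i\le j}\Eb[L_{(i)}-H]=s\Big(\frac j{M+1}\Big).\]
The reverse inequality $\max s\le\delta$ is \eqref{eq:valid}, which remains valid with random tie-breaking.

\subsection{Proof of Theorem \ref{thm:minimax}}

Set $\theta_0=0$. Constants $C$ and $C_1$ depend only on $K$. For $\gamma>0$ put $u=(Bd^2\gamma^2)^{2/(d+4)}$, so that the second term of the rate is $d\gamma/u$.

\emph{Step 1: The effective dimension.}
For $\beta\ge1$, take $U=\R^d$ and $w(\theta)=e^{-(\beta-1)\|\theta\|^2/2}$. By (C1) we may take $J_x=\beta I_d$. Integrating \eqref{eq:semi} over $v$ shows that $q_x\le m_\beta:=(\beta/2\pi)^{d/2}$.

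Let $\Lambda_x(\theta)=\pi_x(\theta)/\pi_x(0)$. We also have $q_x=q_x(0)w\Lambda_x\le m_\beta w\Lambda_x$, and so $q_x\le m_\beta\sqrt{w\Lambda_x}$. By (C2), $\Ez\sqrt{\Lambda_X(\theta)}\le e^{Kd/2-\|\theta\|^2/K}$. Since $K\ge4$, this gives
\[\Ez q_X(\theta)\le m_\beta\,e^{Kd/2-\beta\|\theta\|^2/K}.\]
By Jensen's inequality,
\[\Ez e^{D/(2K)}\le\int e^{\beta\|\theta\|^2/(2K)}\,\Ez q_X(\theta)\dd\theta\le(Ke^K)^{d/2}\le e^{Kd}.\]
Consequently $\Ez D\le2K^2d$ and $\Ez(D+5)^{3/2}\le C^d$. By (C3), $\kappa\le6K^2d\gamma/\beta$.

\emph{Step 2: The mass of the window.}
We have $p(x)=\pi_x(0)/q_x(0)\ge\beta^{-d/2}\pi_x(0)$. Step~1 with $\beta=1$ shows that $\pi_x\le1$. So $\int\pi_x^{3/4}\ge1$, that is, $\pi_x(0)^{-3/4}\le\int\Lambda_x^{3/4}$.

By Cauchy--Schwarz, $\int f_\theta^{3/4}f_{\theta_0}^{1/4}\le\aff(f_\theta,f_{\theta_0})^{1/2}$. Thus $\Ez\Lambda_X(\theta)^{3/4}\le e^{3Kd/4-\|\theta\|^2/(2K)}$ by (C2), and $\Ez p^{-3/4}\le C^d\beta^{3d/8}$. H\"older's inequality now gives
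\[\sqrt B\,\tau\le\Ez\sqrt{(D+5)/p}\le\big(\Ez(D+5)^{3/2}\big)^{1/3}\big(\Ez p^{-3/4}\big)^{2/3}\le C_1^d\beta^{d/4}.\]

\emph{Step 3: The upper bound.}
With $\beta=1$ we have $p\equiv1$, and Theorem~\ref{thm:explicit} gives $\delta\le C(\sqrt{d/B}+d\gamma)$. This suffices if $\gamma=0$ or $u\le C_1^4$. Otherwise take $\beta=u/C_1^4$. Then $\tau\le u^{d/4}/\sqrt B=d\gamma/u$ and $\kappa\le Cd\gamma/u$, as required.

\emph{Step 4: The lower bound $\sqrt{d/B}$.}
Model \eqref{eq:toy} belongs to $\mathcal C(d,0)$. In it, $Z=X/2$ and $t_b=\wh\theta_b/\sqrt2$ are as in Lemma~\ref{lem:gauss} with $\lambda=\frac12$, and $L\propto e^{-\|Z\|^2/4}$. Lemma~\ref{lem:basic}(iii) gives $\delta\ge c\min\{1,\sqrt{d/B}\}$. This settles the case $\gamma=0$, and also the case $u<1$, where $d\gamma/u\le B^{-1/2}$.

\emph{Step 5: The lower bound $d\gamma/u$.}
Let $u\ge1$, and put
\[t^2=\tfrac1{16}\min\Big\{\frac1u,\frac1{d\gamma}\Big\},\qquad r=t\sqrt d,\qquad\varepsilon=\frac{\gamma r^2}{200}=\frac{\min\{1,d\gamma/u\}}{3200}.\]
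Let $Y$ follow model \eqref{eq:toy}, and append $Z$ as in Lemma~\ref{lem:two} with $b(\theta)=\varepsilon(1-\|\theta\|^2/r^2)_+^3$.

We have $\|\nabla b\|\le6\varepsilon/r$ and $\|\nabla^2b\|\le12\varepsilon/r^2$. So $\|\nabla^2\log(1\pm b)\|\le100\varepsilon/r^2=\gamma/2$, and the model belongs to $\mathcal C(d,\gamma)$. By \eqref{eq:ball} we may take $v=(2t)^d\le\min\{\frac12,u^{-d/2}\}$. Then
\[B\varepsilon^2v\le Bd^2\gamma^2u^{-(d+4)/2}/3200^2=1/3200^2.\]
Lemma~\ref{lem:two} gives $\delta\ge\varepsilon/96$.

\subsection{Proof of Theorem \ref{thm:regular}}

Use the local parameter $t=\sqrt n\,I_{\theta_0}^{1/2}(\theta-\theta_0)$, and write $t_1,\dots,t_B$ for the draws. Let $\pi_n$ be the prior density of $t$, and $\phi$ the $\N(0,I_d)$ density. We use the following facts \citep[Theorems 7.2 and 10.1, Example 6.7]{vdv}. Under $\theta_0$, the standardized score $Z_n$ converges in law to $\N(0,I_d)$, the log-likelihood ratio at each fixed $t$ is $t^\top Z_n-\|t\|^2/2+o_P(1)$, and the posterior of $t$ is within $o_P(1)$ of $\N(Z_n,I_d)$ in total variation. Under a fixed local parameter $t$, the last statement still holds by contiguity, and $Z_n$ converges in law to $\N(t,I_d)$.

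\emph{Step 1: The limiting problem.}
Let $a_n=\pi_n(0)L(X)$. The posterior density at a fixed $t$ is $\phi(t-Z_n)\,e^{o_P(1)}a_n/\phi(Z_n)$. Evaluating this at an independent uniform point of the unit ball, and comparing with the Bernstein--von Mises limit, gives $a_n/\phi(Z_n)\to1$ in probability.

Enlarge the probability space so that $Z_n-Z\to0$ in probability, where $Z\sim\N(0,I_d)$ is conditionally independent of the draws given $X$. Then $a_n/\phi(Z)\to1$ in probability. Moreover, the draws can be coupled to agree, with probability tending to one, with i.i.d.\ $\N(Z,I_d)$ variables.

\emph{Step 2: The lower bound.}
The loss $\ell(h,a)$ is bounded and is $2$-Lipschitz in $\log a$, uniformly in $h$. The infimum in Lemma~\ref{lem:basic}(iii) therefore converges to the one in Lemma~\ref{lem:gauss} with $\lambda=1$.

\emph{Step 3: The upper bound.}
Let $\bar t$ be the mean of the draws, fix $R>0$, and take $h=\phi(\bar t)1\{\|t_1\|\le R\}/\pi_n(0)$. Under $\bar P$, we may first draw $t_1\sim\pi_n$, then $X$ from the model at $t_1$, and then the other draws from the posterior. By bounded convergence,
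\[\Eb h\to\iint\phi(\bar t)1\{\|t_1\|\le R\}\prod_{b=1}^B\phi(t_b-z)\dd t_{1:B}\dd z\le1 .\]
Apply Lemma~\ref{lem:basic}(i) and let $R\to\infty$. This gives $\limsup\delta\le\E(1-\phi(\bar t)/\phi(Z))_+$, where $\bar t\mid Z\sim\N(Z,I_d/B)$.

The right side is the total variation distance between $(Z,\bar t)$ and $(\bar t,Z)$. Their Kullback--Leibler divergence is $\E(\|\bar t\|^2-\|Z\|^2)/2=d/(2B)$. Pinsker's inequality gives the bound $\frac12\sqrt{d/B}$.

\subsection{Proof of Theorem \ref{thm:vc}}

\emph{Part (a).}
We have $\mathsf d\pi_x/\mathsf d\pi=f_\theta(x)/\bar f_\pi(x)$. Integrating the bound $\delta\le\omega/2$ over $\theta_0\sim\pi$ therefore gives
\[\int\delta(\pi,\theta)\,\pi(\mathsf d\theta)\le\Eb\,\tv(\pi_X,\pi_{X'}).\]
This distance is attained on a set in the class $\mathcal A$ that defines $V$. With $P_B$ the empirical law of the draws, it is thus at most
\[\sup_{E\in\mathcal A}|\pi_X(E)-P_B(E)|+\sup_{E\in\mathcal A}|\pi_{X'}(E)-P_B(E)|.\]
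The two terms have the same law under $\bar P$. For $B$ i.i.d.\ draws and a class of VC dimension at most $V$, the expected uniform deviation is at most $C\sqrt{V/B}$ \citep[Chapters 3--4]{dl}. Applying this given $X$ proves (a). Our standard Borel assumptions make the suprema universally measurable.

\emph{Part (b).}
For a fixed prior, $\delta_1(\pi,\theta)$ is $1$-Lipschitz in $f_\theta$ for total variation, because the copy is produced by a fixed Markov kernel. Put $\zeta=\sqrt{V/B}$, and choose a $\zeta$-net $\theta_1,\dots,\theta_N\in\Theta_0$. Let $E_j=\{\theta:\tv(f_\theta,f_{\theta_j})\le\zeta\}$. For $\lambda$ in the probability simplex, define
\[\pi^\lambda=\tfrac12\pi^\circ+\tfrac12\sum_j\lambda_j\pi^\circ(\cdot\mid E_j),\qquad d_j(\lambda)=\delta_1(\pi^\lambda,\theta_j),\qquad\bar d(\lambda)=\sum_j\lambda_jd_j(\lambda).\]
By (a) and the Lipschitz property, $\bar d(\lambda)\le\zeta+2\int\delta_1(\pi^\lambda,\theta)\,\pi^\lambda(\mathsf d\theta)\le(1+2C)\zeta$ for every $\lambda$.

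As $\lambda'\to\lambda$, the ratio $\mathsf d\pi^{\lambda'}/\mathsf d\pi^\lambda$ tends to $1$ uniformly. The same then holds for the ratios of the posteriors and of the densities \eqref{eq:g}. So each $d_j$ is continuous. By Brouwer's theorem, the map
\[\lambda_j\mapsto\frac{\lambda_j+(d_j(\lambda)-\bar d(\lambda))_+}{1+S(\lambda)},\qquad S(\lambda)=\sum_i(d_i(\lambda)-\bar d(\lambda))_+,\]
has a fixed point $\lambda$. If $S(\lambda)>0$, then $d_j>\bar d$ whenever $\lambda_j>0$, which contradicts the definition of $\bar d$. So $d_j(\lambda)\le\bar d(\lambda)$ for all $j$. For every $\theta_0\in\Theta_0$ we conclude that
\[\delta(\pi^\lambda,\theta_0)\le2\delta_1(\pi^\lambda,\theta_0)\le4(1+C)\zeta .\]

\emph{Part (c).}
Let $\Theta=\{1,\dots,d+1\}$, and let $f_j(x)=2^{-(d+1)}(1+\varepsilon x_j)$ on $\{\pm1\}^{d+1}$, where $\varepsilon=\frac14\min\{1,\sqrt{(d+1)/B}\}$. This is a $d$-dimensional exponential family, with $S_j=\log(f_j/f_{d+1})$ for $j\le d$.

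Given any prior, let $\theta_0=j$ have the smallest prior mass. Apply Lemma~\ref{lem:two} with $Z=X_j$, $Y=X_{-j}$ and $b=\varepsilon1_{\{j\}}$. We have $\pi_y^0(j)\le\pi(j)/(1-\varepsilon)\le v:=4/(3(d+1))$ and $B\varepsilon^2v\le1/12$. Hence $\delta\ge\varepsilon/96$.

\emph{Part (d).}
The conditional law of $X'$ given $X$ has no atoms and does not depend on $\theta_0$. Draw $\mu$ uniformly from $[0,1]$ and put $X=\mu+\sigma\xi$ with $\xi\sim\N(0,1)$, so that $X$ has density at most $1$. The event $\{|X'-\mu|\le|X-\mu|\}$ implies $|X'-X|\le2\sigma|\xi|$. By dominated convergence, its probability tends to $0$ as $\sigma\to0$. For each fixed $\mu$, every exchangeable law gives this event probability at least $\frac12$.

\subsection{Proof of Theorem \ref{thm:gauss}}

Rescale so that $\sigma=1$, and put $\psi(x)=\log\int e^{x^\top\eta-\|\eta\|^2/2}\dd\pi$. Then $\nabla\psi(x)=\mu_x$ and $\nabla^2\psi(x)=\Sigma_x$. The density $G$ is proportional to $e^{-W}$, where
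\[W(x)=\tfrac12\|x\|^2+(B-1)\psi(x)-x^\top\sum_b\eta(\wh\theta_b),\qquad\nabla^2W(x)=I_n+(B-1)\Sigma_x .\]
The inequality of \citet[Theorem 4.1]{bl} states that, for such a density with positive definite $\nabla^2W$, every square integrable $C^1$ function $F$ satisfies
\[\operatorname{Var}_G(F)\le\E_G[\nabla F^\top(\nabla^2W)^{-1}\nabla F].\]
Take $F=\sqrt L$, for which $\nabla F(x)=\frac12\sqrt{L(x)}(\eta_0-\mu_x)$. Averaging under $\bar P$ shows that $v=\Eb\operatorname{Var}_G(\sqrt L)$ is at most the right side of \eqref{eq:bl}.

Now let $h=(\E_G\sqrt L)^2$, so that $\Eb h=1-v$. The affinity between $P_0$ and $h\bar P/\Eb h$ is $\sqrt{\Eb h}$. Lemma~\ref{lem:basic}(i) gives $\delta^2\le v$, which proves \eqref{eq:bl}.

The prior average of the right side of \eqref{eq:bl} is $\frac14\Eb\operatorname{tr}[\Sigma_X(I_n+(B-1)\Sigma_X)^{-1}]$. It is at most $d/(4(B-1))$, since $\Sigma_X$ has rank at most $d$.

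For the last claim, let $E=\{\theta:\|\eta(\theta)-\eta_0\|<r\}$. An affine function $u$ with $\int_Eu(\eta)^2\dd\pi=0$ vanishes at $\eta_0$, because $\eta_0$ is in the support. Affine functions form a finite-dimensional space, so there is $C_r<\infty$ with $u(\eta_0)^2\le C_r\int_Eu(\eta)^2\dd\pi$ for all of them.

On $E$ we have $\mathsf d\pi_x/\mathsf d\pi\ge L(x)e^{-r\|x-\eta_0\|-r^2/2}$. Taking $u(\eta)=a^\top(\eta-\mu_x)$ gives, for all $a\in\R^n$,
\[\big(a^\top(\eta_0-\mu_x)\big)^2\le C_r\,e^{r\|x-\eta_0\|+r^2/2}L(x)^{-1}\,a^\top\Sigma_xa .\]
The right side of \eqref{eq:bl} is therefore at most $C_re^{r^2/2}\,\Eb e^{r\|X-\eta_0\|}/(4(B-1))$. The expectation here is finite by the moment assumption.

\subsection{Proof of Proposition \ref{prop:smooth}}

Let $u\in L^2(\pi)$ be any function, possibly signed, and put $h=B^{-1}\sum_bu(\wh\theta_b)$. Then $\Eb[h\mid X]=\int u\,f_\theta(X)\dd\pi/\bar f_\pi(X)$. By Lemma~\ref{lem:basic}(ii) and the triangle inequality,
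\[\delta\le\frac\omega2\le\Eb|L(X)-h|\le\Big\|f_{\theta_0}-\int uf_\theta\dd\pi\Big\|_1+\frac{\|u\|_{L^2(\pi)}}{\sqrt B}.\]
Take a bounded, compactly supported kernel $\varphi$ with integral $1$ whose moments of orders $1,\dots,s-1$ vanish. For small $t$, define $u$ by $u\dd\pi=t^{-d}\varphi((\theta-\theta_0)/t)\dd\theta$. Taylor's theorem makes the first term $O(t^s)$, and the second term is $O((Bt^d)^{-1/2})$. Choosing $t=B^{-1/(2s+d)}$ completes the proof.

\end{document}
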